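\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Maximal operators without positivity]{Functions of bounded variation, maximal operators without positivity, and the derivative of the sharp maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that on $\R^d$, a nontangential maximal operator with kernel in $L^q$, $q>d$, increases the variation by at most a constant factor whenever its aperture exceeds the radius of the support of the kernel. The kernel may change sign, may vary arbitrarily from ball to ball, and may be replaced by a nonlinear functional. For $d\ge2$ and apertures below that radius, the bound can fail even for smooth kernels. We also show that the sharp maximal function of any function of bounded variation has an integrable weak gradient.
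\end{abstract}

\maketitle

\section{Introduction.}

Kinnunen \cite{Ki} proved that the Hardy-Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj\l asz and Onninen \cite{HO} asked whether the gradient estimate survives at $p=1$. On the line, improving on Tanaka \cite{Ta}, Aldaz and P\'erez L\'azaro \cite{AP} showed that the noncentered operator $M$ does not increase the variation, and that it turns functions of bounded variation into absolutely continuous ones. Kurka \cite{Ku} obtained a variation bound for the centered operator, Carneiro and Svaiter \cite{CS} treated the Gauss and Poisson kernels, and Ramos \cite{Ra} studied nontangential averages. In higher dimensions, Weigt settled the cases of the noncentered operator on characteristic functions \cite{We1}, the dyadic operator \cite{We2}, and noncentered cubes \cite{We3}. Recent preprints deal with centered discs \cite{OA}, and with centered $C^{1,\theta}$ convex bodies and certain probability kernels \cite{Lo}. Conjectures for general radially decreasing kernels, with partial results, appear in \cite{CW}.

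All these endpoint results concern positive averages. For $p>1$ positivity plays no role: Kinnunen's argument applies to any bounded sublinear operator that commutes with translations. It covers, for instance, kernels that change sign, and the grand and sharp maximal functions of Fefferman and Stein \cite{FS}. At $p=1$, arguments of that type require $\nabla f$ to lie in the Hardy space (cf. \cite{PPSS}). So it is natural to ask which property of a maximal operator is actually responsible for the variation bound.

We show that a geometric condition suffices. Assign to each ball $B$ of an arbitrary family an arbitrary number, exceeding the mean of $f$ on $B$ by at most a multiple of its mean oscillation there. Spread that number over a slightly larger ball $\alpha B$, and take the supremum of these functions and of $f$. The variation of the outcome is controlled by that of $f$ (Theorem \ref{main}). No positivity, linearity, smoothness or invariance is assumed. If the numbers are bounded by the mean oscillation alone, the balls need not be enlarged (Theorem \ref{osc}). In particular, the sharp maximal function satisfies
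$$
\|\nabla M^\sharp f\|_{L^1(\R^d)}\le C\,|Df|(\R^d),
$$
its derivative being a function even when $Df$ is singular. Thus the gain of regularity found in \cite{AP} takes place for $M^\sharp$ in every dimension.

The hypotheses are sharp when $d\ge2$. Theorem \ref{main} is false for $\alpha=1$, and for every $\alpha<1$, the centered case $\alpha=0$ included, there is a single smooth kernel whose maximal operator satisfies no variation bound. We point out two things that are not proved here. The results do not include the operator $M$ itself for $d\ge2$, since it has $\alpha=1$ and does not annihilate constants. Nor do they settle the conjecture that the best constant in Kurka's inequality is $1$ (cf. \cite{BW}).

The use of the coarea formula, and the separation of balls according to the density of a level set in them, come from Weigt's papers. The new difficulty is that without positivity, a ball can carry a value larger than anything $f$ attains on it. Such balls are counted by restricting to lines (Lemmas \ref{line} and \ref{packing}).

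The theorems and their corollaries are in Section 2, and the supporting lemmas in Section 3. Section 4 gives the counterexamples. In Section 5 we obtain an inequality of Sobolev type with $M^\sharp f$ in place of $f$ under the derivative, and a characterization of bounded variation.

\section{Definitions, main results and corollaries.}

Fix a norm on $\R^d$. Balls are open balls of this norm, so cubes are allowed, and $\alpha B$ is the concentric dilate of $B$. Throughout,
$$
1\le p<\frac d{d-1},\qquad \gamma:=\frac dp-d+1>0,
$$
where $d/(d-1)=\infty$ if $d=1$. Constants $c$, $C$, and those implicit in $\lesssim$, may depend on $d$, $p$, the norm, and the aperture $\alpha$. We write $|E|$ for Lebesgue measure, $f_B$ for the mean of $f$ on $B$, and
$$
\Omega_p(f,B):=\Big(\frac1{|B|}\int_B|f-f_B|^p\Big)^{1/p},\qquad
M^\sharp f(x):=\sup_{B\ni x}\Omega_1(f,B).
$$

\begin{definition} A function $f\in L^1_{loc}(\R^d)$ is of {\em bounded variation} if $V(f):=|Df|(\R^d)<\infty$. The perimeter of $E$ in $O$ is $P(E,O):=|D\chi_E|(O)$, and $P(E):=P(E,\R^d)$.
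\end{definition}

We use freely the following facts from \cite{AFP}: the lower semicontinuity of $V$ in $L^1_{loc}$; the Sobolev, Poincar\'e and relative isoperimetric inequalities; the coarea formula $|Df|(O)=\int P(\{f>s\},O)\,ds$; and the slicing formula $|D_if|(O)=\int|Df_L|(O\cap L)\,dL$, where $f_L$ is the restriction of $f$ to a line $L$ parallel to $e_i$. Also, a finite perimeter equals the $\cH^{d-1}$ measure of the essential boundary, and $|Df|$ vanishes on $\cH^{d-1}$-null sets. Suprema and infima of functions on intervals are essential ones.

The proofs rely on local quantiles, of the kind used in \cite{St}. For a dyadic cube $Q$, let $\ell(Q)$ be its side, and $kQ$ the open concentric cube of side $k\ell(Q)$.

\begin{definition}\label{window} Let $0<\eta\le10^{-d}$. A dyadic cube $Q$ is {\em light} for a set $E$ if $|E\cap3Q|\le\eta|Q|$. The {\em window} of a function $h$ at $Q$ is the interval $[a_h(Q),b_h(Q)]$, where $a_h(Q)$ is the largest $s$ such that $Q$ is light for $\{h<s\}$, and $b_h(Q)$ is the smallest $s$ such that $Q$ is light for $\{h>s\}$. Its {\em width} and {\em tail} are
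$$
w_h(Q):=b_h(Q)-a_h(Q),\qquad
\pi_h(Q):=\Big(\frac1{|Q|}\int_Q\operatorname{dist}\big(h,[a_h(Q),b_h(Q)]\big)^p\Big)^{1/p}.
$$
For the function called $f$ we always take $\eta=\eta_1:=10^{-d}$, and for the one called $u$, $\eta=\eta_2:=(3^{-d}\eta_1)^2/(2d)$.
\end{definition}

\begin{theorem}\label{main} Let $\alpha>1$, and let $u$ and $f$ be of bounded variation. Let $\mathcal B$ be any family of balls, and let $v(B)$, $B\in\mathcal B$, be any real numbers such that
$$
v(B)\le u_B+\Omega_p(f,B).
$$
Set $O:=\bigcup_{B\in\mathcal B}\alpha B$ and
$$
g(x):=\max\big\{u(x),\ \sup\{v(B):B\in\mathcal B,\ x\in\alpha B\}\big\}.
$$
Then $g$ is of bounded variation, and
$$
V(g)\le V(u)+C\big(|Du|(O)+|Df|(O)\big).
$$
\end{theorem}

\begin{proof} Both $u$ and $f$ belong to $L^{d/(d-1)}$ after subtracting a constant. Since $p<d/(d-1)$, the maximal theorem gives $g\in L^1_{loc}$. By Lindel\"of's theorem, a countable subfamily of $\mathcal B$ yields the same $g$. By monotone convergence and lower semicontinuity, we may therefore assume that $\mathcal B$ is finite.

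Let $E_\lambda:=\{u>\lambda\}$ and $U_\lambda:=\bigcup\{\alpha B:v(B)>\lambda\}$, so $\{g>\lambda\}=E_\lambda\cup U_\lambda$. Let $\rho_\lambda$ be the $\ell_\infty$ distance to the complement of $U_\lambda$, and let $X_\lambda$ be the set of points of $\partial U_\lambda$ at which $E_\lambda$ has density zero. The essential boundary of $E_\lambda\cup U_\lambda$ is contained in the union of $X_\lambda$ and the essential boundary of $E_\lambda$.

Consider the families of cubes $\cS_\lambda$ defined in Lemma \ref{packing}. By Lemma \ref{find}, each $x\in X_\lambda$ is within distance $C\ell(Q)$ of some $Q\in\cS_\lambda$, and lies on the boundary of a ball of radius at least $\ell(Q)$ contained in $U_\lambda$. Lemma \ref{cone} then gives, for a.e. $\lambda$,
$$
P(\{g>\lambda\})\le P(E_\lambda)+C\sum_{Q\in\cS_\lambda}\ell(Q)^{d-1}.
$$
Integrate in $\lambda$, and use the coarea formula and Lemma \ref{packing}.
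\end{proof}

\begin{theorem}\label{osc} Let $f$ be of bounded variation, let $\mathcal B$ be any family of balls, and suppose that $0\le v(B)\le\Omega_p(f,B)$ for $B\in\mathcal B$. Then, with $O:=\bigcup_{B\in\mathcal B}B$,
$$
V\Big(\sup_{B\in\mathcal B}v(B)\chi_B\Big)\le C\,|Df|(O).
$$
\end{theorem}

\begin{proof} As before, we take $\mathcal B$ finite. Now let $U_\lambda:=\bigcup\{B:v(B)>\lambda\}$, and define $\rho_\lambda$ accordingly. We must bound $\int_0^\infty\cH^{d-1}(\partial U_\lambda)\,d\lambda$.

Fix $\lambda>0$. For each $m\in\mathbb Z$, consider the balls with $v(B)>\lambda$ and radius $r(B)\in[2^m,2^{m+1})$ whose closure meets $\partial U_\lambda$, and select among them a maximal disjoint family. Every point of $\partial U_\lambda$ is on the boundary of one of the balls considered, and that ball meets a selected one of comparable radius. By Lemma \ref{cone},
$$
\cH^{d-1}(\partial U_\lambda)\lesssim\sum_{B\text{ selected}}r(B)^{d-1}.
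$$

We estimate each term by Lemma \ref{chain}, and use its notation. Given $n$, a cube $Q$ belongs to $\cD_n(B)$ for at most one selected $B$. In that case $\ell(Q)\le\rho_\lambda\le C2^n\ell(Q)$ on $3Q$. Since $\rho_\lambda$ varies by at most $3\ell(Q)$ on $3Q$, there is an integer $j$, $0\le j\le n+C$, such that
\begin{equation}\label{depth}
\ell(Q)\le2^{-j}\rho_\lambda\le5\ell(Q)\quad\text{on }3Q.
\end{equation}
Let $N_{j,k}(\lambda)$ be the sum of $\ell(Q)^{d-1}$ over the dyadic cubes that satisfy (\ref{depth}) and $w_f(Q)\ge2^k\lambda$. We have obtained
$$
\cH^{d-1}(\partial U_\lambda)\lesssim\sum_{n\ge0}2^{-n\gamma}\sum_{0\le j\le n+C}\ \sum_{k=-n-k_0}^{nd}2^kN_{j,k}(\lambda).
$$
Lemma \ref{packing}, applied to $0$, $2^{-k}f$ and $2^{-j}\rho_\lambda$ with $A=5$, shows that $\int_0^\infty2^kN_{j,k}\lesssim|Df|(O)$ uniformly in $j$ and $k$. As $\sum_n(1+n)^22^{-n\gamma}<\infty$, the theorem follows.
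\end{proof}

On the line no enlargement is needed, and the best constants can be found.

\begin{theorem}\label{one} If $d=p=1$, Theorem \ref{main} holds with $\alpha=1$, in the form $V(g)\le V(u)+V(f)$. In particular, $V(M^\sharp f)\le V(f)$.
\end{theorem}

\begin{proof} Keep the reductions and the notation from the proof of Theorem \ref{main}. Adding to $E_\lambda$ an interval that meets it in positive measure does not increase the perimeter. Hence $P(\{g>\lambda\})\le P(E_\lambda)+2\,\#\mathcal I_\lambda$, where $\mathcal I_\lambda$ is the set of components $I$ of $U_\lambda$ with $\sup_Iu\le\lambda$. Each such $I$ contains a ball $B$ with
$$
\lambda<u_B+\Omega_1(f,B)\le\sup_Iu+\tfrac12|Df|(I).
$$
Now apply Lemma \ref{line} with $K=1/2$.
\end{proof}

For $f=0$ this contains the variation inequality of \cite{AP} on $\R$. The choice $u=0$, $f=\chi_{(0,\infty)}$, $\mathcal B=\{(-1,1)\}$, $v=1/2$ gives equality.

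Next we specialize to invariant operators. Let $B_1$ be the unit ball.

\begin{definition} A map $F:L^p(B_1)\to\R$ is {\em admissible} if
$$
|F(h_1)-F(h_2)|\le\Big(\frac1{|B_1|}\int_{B_1}|h_1-h_2|^p\Big)^{1/p}
$$
for all $h_1,h_2$. Its maximal operator of aperture $\alpha$ is
$$
Tf(x):=\sup\big\{F\big(f(z+r\,\cdot)\big):\ r>0,\ x\in B(z,\alpha r)\big\}.
$$
\end{definition}

\begin{corollary}\label{operators} Let $F$ be admissible. Suppose that $\alpha>1$, or that $\alpha=1$ and $F$ vanishes on constants. Then $V(Tf)\le CV(f)$, with $C$ independent of $F$.
\end{corollary}

\begin{proof} For $B=B(z,r)$ put $v(B):=F(f(z+r\,\cdot))$. Let $\Phi(t)$ be the value of $F$ on the constant $t$, and let $u:=\Phi\circ f$. Since $\Phi$ is $1$-Lipschitz, $|Du|\le|Df|$ and
$$
v(B)\le\Phi(f_B)+\Omega_p(f,B)\le u_B+\Omega_p(2f,B).
$$
By Lebesgue differentiation, $Tf\ge u$ a.e. So Theorem \ref{main} applies if $\alpha>1$. If $\Phi=0$ and $\alpha=1$, apply Theorem \ref{osc} to $\max\{v(B),0\}$.
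\end{proof}

\begin{remark} Let $q>d$, and let $\mathcal F$ be any set of kernels supported in $B_1$ with $\|\varphi\|_q\le1$. Write $\varphi_r:=r^{-d}\varphi(\cdot/r)$. For $\alpha>1$, the corollary bounds the variation of
$$
\sup_{\varphi\in\mathcal F}\ \sup_{x\in B(z,\alpha r)}|\varphi_r*f(z)|.
$$
This includes single rough kernels of any sign, and nontangential grand maximal functions over compactly supported test functions. Maximal $L^p$ means are covered too. For $\alpha=1$ one may take kernels of mean zero, or $F=\frac12\Omega_p(\cdot,B_1)$, or the distance to the polynomials of a given degree. By the theorems themselves, one may also restrict the centers and radii to arbitrary sets, provided $u$ is kept in the supremum.
\end{remark}

\begin{corollary}\label{ac} Let $F$ be admissible with $p=1$, and let $f$ be of bounded variation. Then $Tf\in W^{1,1}_{loc}$ and $\|\nabla Tf\|_1\le CV(f)$ in each of the following cases:

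i) $\alpha=1$ and $F$ vanishes on constants. This applies to $M^\sharp$.

ii) $\alpha>1$ and $Df$ is a function.
\end{corollary}

\begin{proof} We need to show that the singular part $D^sTf$ vanishes. Let $T_\varepsilon f$ be defined using only radii $r\ge\varepsilon$. It is Lipschitz, because $\|f(\cdot+y)-f\|_1\le|y|V(f)$. Recall also that $|D\max\{h_1,h_2\}|\le|Dh_1|+|Dh_2|$. Let $v$ and $u$ be as in the preceding proof.

i) By the coarea formula, $V(\min\{Tf,\tau\})\to0$ as $\tau\downarrow0$. So it is enough to treat $G:=\max\{Tf,\tau\}$ for a fixed $\tau>0$. Put $G_\varepsilon:=\max\{T_\varepsilon f,\tau\}$. Given $\delta,\varepsilon>0$, tile $\R^d$ by equal cubes $R$, so small that $G_\varepsilon$ varies by at most $\delta$ on $3R$. Set
$$
c_R:=\inf_{3R}G_\varepsilon\ge\tau,\qquad g_R:=\sup_{B\subset3R}(v(B)-c_R)^+\chi_B.
$$
For $\varepsilon'\le\varepsilon$ small enough, $G=\max\{G_{\varepsilon'},c_R+g_R\}$ on $2R$. Thus $|D^sG|(2R)\le V(g_R)$.

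Write $g_R=\min\{g_R,2\delta\}+(g_R-2\delta)^+$. Both summands have the form considered in Theorem \ref{osc}. In the first, the value attached to $B$ is at most $(2\delta/\tau)\Omega_1(f,B)$, since it vanishes unless $v(B)>\tau$. The second involves only balls contained in $Z_\varepsilon:=\{Tf>T_\varepsilon f+\delta\}$. Summing over $R$,
$$
|D^sG|(\R^d)\lesssim\frac\delta\tau V(f)+|Df|(Z_\varepsilon).
$$
As $\varepsilon\downarrow0$, the sets $Z_\varepsilon$ decrease to $\{Tf=\infty\}$, which is empty if $d=1$. If $d\ge2$, then for every $\lambda$ this set is covered by balls with $|Df|(B)\ge c\lambda\,r(B)^{d-1}$, so it is $\cH^{d-1}$-null by Vitali's lemma. Let $\varepsilon\to0$, and then $\delta\to0$.

ii) Let $N$ be a compact null set, and $O$ an open neighborhood of $N$. Let $g$ be the function of Theorem \ref{main} for the balls with $\alpha B\subset O$. If $\varepsilon$ is small, $Tf=\max\{T_\varepsilon f,g\}$ a.e. near $N$. Since $g=u$ off $O$, that theorem gives
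$$
|DTf|(N)\le|Dg|(\overline O)\lesssim|Df|(\overline O).
$$
The right hand side tends to zero as $O$ shrinks to $N$.
\end{proof}

\section{Lemmas.}

Call two dyadic cubes {\em neighbors} if their closures meet and their sides differ by a factor of at most $2$. A family of cubes is {\em connected} if it is so under this relation. For instance, the cubes of a fixed size that meet a ball form a connected family.

A second example will be needed. Given $x,z\in\R^d$ and $s>0$, let $Q(t)$, $0<t\le1$, be the dyadic cube that contains $x+t(z-x)$ and satisfies $st/2<\ell(Q(t))\le st$. We call this family the {\em chain from $z$ to $x$ of size $s$}. It is connected, since $Q(t')$ is a neighbor of $Q(t)$ for all $t'$ close to $t$.

\begin{lemma}\label{connected} The union of the windows of $h$ over a connected family of cubes is an interval.
\end{lemma}

\begin{proof} On $3Q$, the function $h$ takes values in its window at $Q$, except on a set of measure at most $2\eta|Q|$. If $Q$ and $Q'$ are neighbors and $\ell(Q)\le\ell(Q')$, then $Q\subset3Q\cap3Q'$ up to a null set, while $2\eta(|Q|+|Q'|)<|Q|$. So the two windows intersect.
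\end{proof}

The next lemma plays the role of the low density estimates in \cite{We2} and \cite{We3}. The idea of summing over scales by sorting the intervals of a slice according to their length is used in \cite{CKN}.

\begin{lemma}\label{tails} If $h$ is of bounded variation and $O$ is open, then
$$
\sum_{3Q\subset O}\ell(Q)^{d-1}\pi_h(Q)\le C_\eta|Dh|(O).
$$
\end{lemma}

\begin{proof} Let $E$ have finite perimeter. Call a dyadic cube $R$ {\em critical} if it is not light for $E$, while its parent $\widehat R$ is light and $3\widehat R\subset O$. We claim that
\begin{equation}\label{critical}
\sum_{R\text{ critical}}\ell(R)^{d-1}\le C_\eta P(E,O).
\end{equation}

Fix a dyadic length $\ell$. Let $A_i$ denote averaging over the centered segment of length $\ell$ parallel to $e_i$, and define, for $1\le i\le d$,
$$
S_i^\ell:=\{x\in E:A_i\chi_E(x)<1/2\},\qquad H_0:=E,\qquad H_i:=\{A_i\chi_{H_{i-1}}\ge1/4\}.
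$$
Then $\chi_{H_d}\le4^dA_d\cdots A_1\chi_E$. If $R$ is critical and has side $\ell$, the right hand side is at most $8^d\eta<1$ on $3R$, because $5R\subset3\widehat R$. So $H_d$ does not meet $3R$. Moreover,
$$
E\setminus H_i\subset S_i^\ell\cup\{A_i\chi_{E\setminus H_{i-1}}>1/4\}.
$$
Apply Chebyshev's inequality for $i=d,\dots,1$, each time enlarging the box by $\ell/2$ in the directions $\pm e_i$. This yields
\begin{equation}\label{short}
\eta\ell^d<|E\cap3R|=|(E\setminus H_d)\cap3R|\le4^d\sum_{i=1}^d|S_i^\ell\cap4R|.
\end{equation}

On almost every line parallel to $e_i$, the set $E$ is equivalent to a finite union of intervals $J$ with disjoint closures. If $J$ contains a point of $S_i^\ell\cap4R$, then both endpoints of $J$ are within $\ell/2$ of that point. So $|J|\le\ell$ and $\overline J\subset5R\subset O$. Divide (\ref{short}) by $\ell$, sum over the critical cubes of side $\ell$, whose dilates $4R$ have bounded overlap, and then sum over $\ell$. Each $J$ contributes at most $C\sum_{\ell\ge|J|}|J|/\ell\le2C$, and (\ref{critical}) follows by slicing.

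Suppose now that $Q$ is light for $E$ and $3Q\subset O$. Almost every point of $E\cap Q$ lies in a maximal dyadic subcube of $Q$ that is not light, and such a cube is critical. Therefore
$$
\ell(Q)^{d-1}\Big(\frac{|E\cap Q|}{|Q|}\Big)^{1/p}\le\sum_{R\subset Q\text{ critical}}\ell(R)^{d-1}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^\gamma.
$$
Since $\gamma>0$, the sum of the left hand side over all these $Q$ is at most $C_\eta P(E,O)$. Finally, by Minkowski's inequality,
$$
\pi_h(Q)\le\int_{b_h(Q)}^\infty\Big(\frac{|\{h>s\}\cap Q|}{|Q|}\Big)^{1/p}ds+\int_{-\infty}^{a_h(Q)}\Big(\frac{|\{h<s\}\cap Q|}{|Q|}\Big)^{1/p}ds.
$$
The cube $Q$ is light for every level set occurring here, so the coarea formula finishes the proof.
\end{proof}

The following one dimensional estimate is our substitute for positivity.

\begin{lemma}\label{line} Let $u$ and $h$ be of bounded variation on $\R$, and let $O\subset\R$ be open. For $\lambda\in\R$, let $\mathcal I_\lambda$ be a family of disjoint open subintervals of $O$, taken from a fixed countable collection and depending measurably on $\lambda$. Assume that:

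i) if $\lambda\le\lambda'$, and $I\in\mathcal I_\lambda$ meets $I'\in\mathcal I_{\lambda'}$, then $I'\subset I$;

ii) $\sup_Iu\le\lambda\le\sup_Iu+K|Dh|(I)$ for every $I\in\mathcal I_\lambda$.

\noindent Then $\int\#\mathcal I_\lambda\,d\lambda\le K|Dh|(O)$.
\end{lemma}

\begin{proof} An interval with $|Dh|(I)=0$ occurs for at most one $\lambda$, so we discard all such intervals. For $y\in O$, let $\Lambda_y$ be the set of those $\lambda$ for which $y$ lies in some $I_\lambda(y)\in\mathcal I_\lambda$. If $\lambda\le\lambda'$ belong to $\Lambda_y$, then $\sup_{I_{\lambda'}(y)}u\le\sup_{I_\lambda(y)}u\le\lambda$, whence
$$
\lambda'-\lambda\le K|Dh|(I_{\lambda'}(y))\le K|Dh|(I_\lambda(y)).
$$
So the integral of $1/|Dh|(I_\lambda(y))$ over $\Lambda_y\cap(-\infty,\lambda']$ is at most $K$. Letting $\lambda'\to\sup\Lambda_y$, we get
$$
\int\#\mathcal I_\lambda\,d\lambda=\int_O\int_{\Lambda_y}\frac{d\lambda}{|Dh|(I_\lambda(y))}\,d|Dh|(y)\le K|Dh|(O).
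$$
\end{proof}

From now on we write $\sigma:=w_u+w_f+\pi_u+\pi_f$.

\begin{lemma}\label{packing} Let $u$ and $f$ be of bounded variation, and let $A\ge1$. Let $\rho_\lambda:\R^d\to[0,\infty)$ be functions that are nonincreasing in $\lambda\in\R$ and vanish outside the open set $O$. Let $\cS_\lambda$ be the family of dyadic cubes $Q$ such that
\begin{equation}\label{whitney}
\ell(Q)\le\rho_\lambda\le A\ell(Q)\quad\text{on }3Q
\end{equation}
and
\begin{equation}\label{level}
a_u(Q)\le\lambda\le b_u(Q)+A\sigma(Q).
\end{equation}
Then
$$
\int_\R\sum_{Q\in\cS_\lambda}\ell(Q)^{d-1}\,d\lambda\le C_A\big(|Du|(O)+|Df|(O)\big).
$$
\end{lemma}

\begin{proof} Each cube belongs to $\cS_\lambda$ for an interval of values of $\lambda$, so measurability is clear.

The dyadic cubes can be split into $3^d$ classes, within each of which any two triples $3Q$ are nested or disjoint (cf. \cite{LN}). Indeed, classify the interval $2^{-k}(j,j+3)$ by the residue of $(-1)^kj$ modulo $3$, and take products. Split further according to $k$ modulo $N$, where $2^N>A$. It suffices to treat one of the resulting classes. If $\lambda\le\lambda'$, $Q\in\cS_\lambda$, $Q'\in\cS_{\lambda'}$, and $3Q$ meets $3Q'$, then $\ell(Q')\le A\ell(Q)$ by (\ref{whitney}). Within a class, this forces
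\begin{equation}\label{nested}
3Q'\subset3Q.
\end{equation}
In particular, for fixed $\lambda$ the triples are disjoint subsets of $O$. Ignoring the two values $\lambda=a_u(Q)$ and $\lambda=b_u(Q)$, we divide the pairs $(Q,\lambda)$ into three cases.

{\em Case 1.} Suppose $a_u(Q)<\lambda<b_u(Q)$. Then $Q$ is light neither for $\{u>\lambda\}$ nor for $\{u<\lambda\}$, so $\ell(Q)^{d-1}\lesssim P(\{u>\lambda\},3Q)$. By the coarea formula, these pairs contribute at most $C|Du|(O)$.

{\em Case 2.} Suppose $0<\lambda-b_u(Q)\le2A(\pi_u(Q)+\pi_f(Q))$. Integrate first in $\lambda$, and then use Lemma \ref{tails}.

{\em Case 3.} For the remaining pairs, $0<\lambda-b_u(Q)\le2A(w_u(Q)+w_f(Q))$. Let $h\in\{u,f\}$ be the function with the larger width $w$ at $Q$. Then
\begin{equation}\label{above}
b_u(Q)<\lambda\le a_u(Q)+(4A+1)w.
\end{equation}
Let $\widetilde h$ be the truncation of $h$ to its window, and let $\theta:=3^{-d}\eta$, with the $\eta$ that corresponds to $h$. Each endpoint of the window is attained by $\widetilde h$ on a proportion at least $\theta$ of $3Q$. So the mean of $|\widetilde h(x)-\widetilde h(y)|$ over $3Q\times3Q$ is at least $2\theta^2w$.

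Changing one coordinate at a time, we find an $i$ such that the oscillation $\sup_I\widetilde h-\inf_I\widetilde h$, averaged over the segments $I=L\cap3Q$ parallel to $e_i$, is at least $2\theta^2w/d$. This oscillation never exceeds $w$. Hence it is at least $\theta^2w/d$ on a proportion at least $\theta^2/d$ of the segments. Of these, retain the ones with
$$
\sup_Iu\ge a_u(Q)\quad\text{and}\quad\inf_Iu\le b_u(Q).
$$
If $h=u$, all of them are retained. If $h=f$, at least half are, because these two conditions fail on a proportion at most $2\cdot3^{-d}\eta_2\le\theta^2/(2d)$ of all segments. Thus the lines carrying a retained segment have measure at least $c\,\ell(Q)^{d-1}$. The choices of $h$, $i$ and the segments depend only on $Q$. By (\ref{above}), each retained segment satisfies
$$
\inf_Iu<\lambda\le\sup_Iu+C_A|Dh_L|(I).
$$

Now fix $h$, $i$, and a line $L$ parallel to $e_i$ on which $u$ and $h$ are of bounded variation. We count the retained segments on $L$. Those with $\sup_Iu>\lambda$ satisfy $P(\{u_L>\lambda\},I)\ge1$, so the integral in $\lambda$ of their number is at most $|Du_L|(O\cap L)$. By (\ref{nested}), the others satisfy the hypotheses of Lemma \ref{line}, so the integral of their number is at most $C_A|Dh_L|(O\cap L)$. Integration over $L$ completes the proof.
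\end{proof}

Versions of the next lemma are well known; cf. \cite{We1}.

\begin{lemma}\label{cone} Let $U$ be open, and let $X\subset\partial U$ have diameter at most $At$. If each point of $X$ lies on the boundary of a ball of radius at least $t$ contained in $U$, then $\cH^{d-1}(X)\le C_At^{d-1}$.
\end{lemma}

\begin{proof} By convexity, each $x\in X$ is the vertex of an open cone in $U$, of fixed opening and of length $ct$. After narrowing the cones, their axes can be taken from a fixed finite set of directions. Split $X$ into $C_A$ pieces of diameter less than $ct$, with a common axis in each piece. No point of a piece lies in the cone of another, so each piece is contained in a Lipschitz graph with bounded constant.
\end{proof}

\begin{lemma}\label{find} In the setting of the proof of Theorem \ref{main}, there is a constant $A$, depending only on $d$, $p$, $\alpha$ and the norm, with the following property. For each $x\in X_\lambda$ there is a cube $Q\in\cS_\lambda$ within distance $A\ell(Q)$ of $x$, such that $x$ lies on the boundary of a ball of radius at least $\ell(Q)$ contained in $U_\lambda$.
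\end{lemma}

\begin{proof} Since $\mathcal B$ is finite, $x\in\partial(\alpha B)$ for some $B=B(z,r)$ with $v(B)>\lambda$. Let $Q(t)$ be the chain from $z$ to $x$ of size $\delta r$, and let $\mathcal C$ consist of the dyadic cubes of side $\ell(Q(1))$ that meet $B$. Together they form a connected family.

The ball $B(x+t(z-x),\alpha tr)$ is contained in $U_\lambda$, while $x\notin U_\lambda$. Since $\alpha>1$, we can fix $\delta\le1$ so small, and then $A$ so large, that every cube $Q$ of the family satisfies (\ref{whitney}) and lies within distance $A\ell(Q)$ of $x$. Also, $\ell(Q)\le r$. It remains to find a cube in the family that satisfies (\ref{level}).

As $E_\lambda$ has density zero at $x$, we have $b_u(Q(t))\le\lambda$ for small $t$. If $b_u(Q)\ge\lambda$ for some cube of the family, then by Lemma \ref{connected} one of the windows of $u$ contains $\lambda$, and we are done.

Otherwise, choose $Q\in\mathcal C$ with $\sigma(Q)$ maximal. The number of cubes in $\mathcal C$ is bounded. So for $h=u$ and for $h=f$, the windows of $h$ over $\mathcal C$ form an interval of length at most $C\sigma(Q)$. Adding the tails, we get
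$$
\Big(\frac1{|B|}\int_B|h-b_h(Q)|^p\Big)^{1/p}\lesssim\sigma(Q).
$$
Consequently $b_u(Q)<\lambda<u_B+\Omega_p(f,B)\le b_u(Q)+C\sigma(Q)$, and (\ref{level}) holds once $A\ge C$.
\end{proof}

Given a ball $B$ of radius $r$ and an integer $n\ge0$, let $\cD_n(B)$ be the set of dyadic cubes with $5Q\subset B$ and $2^{-n-1}r<\ell(Q)\le2^{-n}r$.

\begin{lemma}\label{chain} There is a constant $k_0$ such that whenever $\Omega_p(f,B)>\lambda>0$,
$$
r^{d-1}\lesssim\sum_{n\ge0}2^{-n\gamma}\sum_{k=-n-k_0}^{nd}2^k\sum_{\substack{Q\in\cD_n(B)\\ w_f(Q)\ge2^k\lambda}}\ell(Q)^{d-1}.
$$
\end{lemma}

\begin{proof} Let $x\in B$ be a Lebesgue point of $f$, and let $Q(t)$ be the chain of size $\delta r$ from the center of $B$ to $x$. For a small fixed $\delta$ we have $5Q(t)\subset B$ and $x\in CQ(t)$. The number $b:=b_f(Q(1))$ does not depend on $x$, and $b_f(Q(t))\to f(x)$ as $t\to0$. By Lemma \ref{connected},
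$$
|f(x)-b|\le\sum_{n\ge0}\sum_{Q\in\cD_n(B)}w_f(Q)\chi_{CQ}(x).
$$
The $L^p$ mean of the left hand side over $B$ exceeds $\lambda/2$. For each $n$ the cubes $CQ$ have bounded overlap. So if $k_0$ is large, the terms with $w_f(Q)<2^{-n-k_0}\lambda$ add up to at most $\lambda/4$ at every point. Taking $L^p$ means of the other terms gives
$$
1\lesssim\sum_{n\ge0}2^{-nd/p}\sum_{\substack{Q\in\cD_n(B)\\ w_f(Q)\ge2^{-n-k_0}\lambda}}\frac{w_f(Q)}\lambda.
$$
This remains true with $\min\{w_f(Q)/\lambda,2^{nd}\}$ in place of $w_f(Q)/\lambda$, since any term that is affected is still at least $1$. Decompose the minimum dyadically, multiply by $r^{d-1}$, and note that $2^{-nd/p}r^{d-1}\lesssim2^{-n\gamma}\ell(Q)^{d-1}$.
\end{proof}

\section{Examples.}

We now check that the restrictions on $p$ and $\alpha$ cannot be removed. In this section $d\ge2$, balls are Euclidean, and $x=(x',x_d)$.

\begin{example} {\em Corollary \ref{operators} fails for $d/(d-1)\le p<\infty$.}

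{\em Proof:} Take $F=\frac12\Omega_p(\cdot,B_1)$ and $f=\chi_{B_1}$. For large $|x|$, $Tf(x)$ is comparable to $|x|^{-d/p}$. So $Tf$ tends to zero at infinity but is not in $L^{d/(d-1)}$. By the Sobolev inequality, $V(Tf)=\infty$. \qed
\end{example}

\begin{example} {\em Theorem \ref{main} fails for $\alpha=1$.}

{\em Proof:} Let $H_t:=(-2,2)^{d-1}\times(-1,t)$ and $f:=\chi_{H_0}$, and fix a small $s>0$. By a {\em row} of (small) radius $r$ we mean the balls of radius $r$ centered at the points $(y,(1-s)r)$, where $y\in4r\mathbb Z^{d-1}\cap[-1,1]^{d-1}$. For all these balls, $\Omega_1(f,B)$ equals a number $\tau\in(0,1/2]$ that does not depend on $r$.

The closure of a row meets $\{x_d=0\}$ in finitely many discs, of total measure at most $C\sqrt s$. So we can choose $n:=\lfloor c/\sqrt s\rfloor$ rows, with rapidly decreasing radii, in such a way that each row lies below the centers of the earlier rows, and at least half of its balls miss their closures. The upper hemispheres of those balls lie on the boundary of the union of the $n$ rows, and have total area at least $cn$. Call this configuration a {\em block}. It can be placed in $H_t$ for any $t>0$.

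Let $N:=\lceil1/\tau\rceil$ and $t_1:=1$. For $i=1,\dots,N$, place a block in $H_{t_i}$, and then choose $t_{i+1}>0$ below all its centers. Set $u:=\tau\sum_{i=1}^N\chi_{H_{t_i}}$, and $v(B):=(i+1)\tau$ for the balls of the $i$th block. On these balls $u\ge i\tau$, so $v(B)\le u_B+\Omega_p(f,B)$. The function $g$ jumps by $\tau$ across each of the hemispheres above. Hence $V(g)\ge cnN\tau\ge cn$, which tends to infinity as $s\to0$, while $V(u)$ and $V(f)$ stay bounded. \qed
\end{example}

In the last example, the maximal function at distance $t$ from an interface records the slope of the interface at scale $t$. For a Lipschitz graph these slopes behave like a bounded martingale, whose paths may be very long.

\begin{example} {\em For every $\alpha\in[0,1)$ there is a kernel $\varphi\in C_c^\infty(B_1)$ such that the operator
$$
Tf(x):=\sup_{r>0,\ |x-z|\le\alpha r}\Big|\int\varphi(y)f(z+ry)\,dy\Big|
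$$
satisfies no inequality $V(Tf)\le C\|\nabla f\|_1$ on $C_c^\infty(\R^d)$.}

{\em Proof:} Let $s:=(1+\alpha)/2$ and $\delta:=(1-\alpha)/6$. Take a smooth probability density $\beta$ supported in $\{|y'|<\delta\}$. Take $\psi\in C_c^\infty(-\delta,\delta)$ with $\psi(0)=1$, and $0\le\psi<1$ elsewhere. Define
$$
\varphi(y):=\beta(y')\psi'(y_d+s),\qquad\Theta(m):=\max_{a\in\R}\int\beta(y')\psi(a+my_1)\,dy'.
$$
Then $\Theta$ is continuous, $\Theta(0)=1$, and $\Theta(m)<1$ for $m\ne0$. Fix $\kappa\in(0,\delta]$ such that $\Theta>1/2$ on $[-\kappa,\kappa]$.

Let $h:\R\to[-\kappa,\kappa]$ be $\kappa$-Lipschitz, and set
$$
f(x):=\chi_{(-2,2)^{d-1}}(x')\,\chi_{\{x_d<h(x_1)\}}\,\zeta(x_d),
$$
where $\zeta$ equals $1$ on $[-1,\infty)$, vanishes on $(-\infty,-1-R]$, and is affine in between. Integrate by parts in $y_d$ in the definition of $T$. The term coming from $\zeta'$ is bounded by $C\min\{r/R,r^{1-d}\}$. We fix $R$ so that this is at most $1/4$ for all $r$. Then $V(f)$ is bounded independently of $h$. Apart from the cutoff in $x'$, the other term is
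$$
G(z,r):=\int\beta(y')\,\psi\Big(s+\frac{h(z_1+ry_1)-z_d}r\Big)\,dy'.
$$

Let $W$ be the set of points $x$ with $x'\in(0,1)^{d-1}$ and $t:=x_d-h(x_1)\in(0,\delta/4)$. If $x\in W$ and $|x-z|\le\alpha r$, the integrand vanishes unless $|s-t/r|<\alpha+2\delta$. This forces $t/2<r<t/\delta$, and for such radii neither cutoff is seen. Thus $Tf(x)=\sup G(z,r)$ whenever this supremum exceeds $1/4$.

For an affine graph of slope $m\in[-\kappa,\kappa]$, the supremum of $G$ equals $\Theta(m)$, and is attained with $z=x$. Because of the restriction on $r$, it follows that for small $\theta$,
\begin{equation}\label{slope}
|Tf(x)-\Theta(m)|\le C\theta
\end{equation}
provided $h$ is within $\theta t$ of an affine function of slope $m$ on the interval $[x_1-2t/\delta,x_1+2t/\delta]$.

Let $n$ be even. Let $m_0,\dots,m_K$ be the simple random walk that starts at $0$, has steps $\pm\kappa/n$, and stops on reaching $\pm\kappa$. Realize it on $[0,1]$ by letting the $kN$th binary digit decide the $k$th step, where $N$ is large. Put $h(x_1):=\int_0^{x_1}m_K$, with $m_K=0$ off $[0,1]$. On each dyadic subinterval of $[0,1]$ of length $2^{-kN}$, the function $h$ is within $C2^{-(k+1)N}$ of an affine function of slope $m_k$. So by (\ref{slope}), at the height $t=2^{-(k+1/2)N}$ we have
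$$
Tf(x)=\Theta(m_k(x_1))+O(2^{-N/2}),
$$
except for $x_1$ in a set of measure $O(2^{-N/2})$. Since $Tf$ is locally Lipschitz in $W$, integration along vertical lines gives
$$
\liminf_{N\to\infty}|DTf|(W)\ge\int_0^1\sum_{k=1}^K|\Theta(m_k)-\Theta(m_{k-1})|.
$$
For $0\le j<n$, the expected number of steps from $j\kappa/n$ to $(j+1)\kappa/n$ tends to $(n-j)/2$ as $K\to\infty$. Using only $j<n/2$, we see that the limit of the right hand side is at least $n(1-\Theta(\kappa/2))/4$. This is unbounded in $n$.

Finally, let $f_\varepsilon$ be mollifications of $f$. Then $\|\nabla f_\varepsilon\|_1\le V(f)$. Also $Tf_\varepsilon\to Tf$ locally uniformly in $W$, because small radii contribute nothing there. Lower semicontinuity completes the proof. \qed
\end{example}

For $\alpha=0$, this shows that the centered results of \cite{OA} and \cite{Lo} do not extend to general smooth kernels of variable sign.

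\section{Applications.}

It was proposed in \cite{AP} to strengthen classical inequalities by differentiating a maximal function of $f$ in place of $f$. By Corollary \ref{operators}, $V(M^\sharp f)\lesssim V(f)$. So the following estimate implies the Sobolev inequality for integrable functions of bounded variation, as well as its interpolated form with $BMO$. Here $\|f\|_{BMO}:=\|M^\sharp f\|_\infty$.

\begin{theorem}\label{sobolev} Let $d\ge2$, $d/(d-1)\le q<\infty$, and $\theta:=d/((d-1)q)$. If $f\in L^1(\R^d)$ and $M^\sharp f$ is of bounded variation, then
$$
\|f\|_q\le C_q\|f\|_{BMO}^{1-\theta}\,V(M^\sharp f)^\theta.
$$
\end{theorem}

\begin{proof} For $f\in L^1$ and $1<q<\infty$ we have $\|f\|_q\le C_q\|M^\sharp f\|_q$, by \cite{FS}. The sets $\{M^\sharp f>\lambda\}$, $\lambda>0$, have finite measure, so the Sobolev inequality gives $\|M^\sharp f\|_{d/(d-1)}\lesssim V(M^\sharp f)$. Interpolate this with the $L^\infty$ norm of $M^\sharp f$.
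\end{proof}

\begin{example} The right hand side can be finite when $f$ has no smoothness at all. Let $E$ be any measurable set with $|E|=|B_1|/2$ and $\overline E\subset B_1$. Then $M^\sharp\chi_E=1/2$ on $B_1$. Off $\overline E$ we have $M^\sharp\chi_E=2m(1-m)$, where $m:=\min\{M\chi_E,1/2\}$. Enlarging balls slightly shows that
$$
|\nabla M\chi_E(x)|\lesssim\frac{M\chi_E(x)}{\operatorname{dist}(x,E)}\lesssim\operatorname{dist}(x,E)^{-d-1}.
$$
Hence $V(M^\sharp\chi_E)<\infty$, whatever the perimeter of $E$.
\end{example}

Thus the single function $M^\sharp f$ does not detect whether $f$ is of bounded variation. The functions of Theorem \ref{osc}, taken all together, do. Oscillation sums over {\em disjoint} cubes are known to measure perimeter (cf. \cite{ABBF}); the point below is that arbitrary overlaps and scales are allowed.

\begin{theorem} For every $f\in L^1_{loc}(\R^d)$,
$$
c\,V(f)\le\sup_{\mathcal B}V\Big(\max_{B\in\mathcal B}\Omega_1(f,B)\chi_B\Big)\le C\,V(f),
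$$
where $\mathcal B$ ranges over all finite families of balls.
\end{theorem}

\begin{proof} The upper bound is Theorem \ref{osc}. Let $S$ denote the supremum. For balls with disjoint closures, $\sum_B\Omega_1(f,B)P(B)\le S$. By convexity and translation invariance, the same holds for every mollification $f_\varepsilon$ of $f$. Take balls of radius $r$, centered at the points of a lattice of spacing $Cr$ that lie in a fixed cube $R$. Letting $r\to0$, we obtain $\int_R|\nabla f_\varepsilon|\lesssim S$. Now let $R$ increase to $\R^d$, and $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{ABBF}

\bibitem[AP]{AP} J. M. Aldaz, J. P\'erez L\'azaro, {\em Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem[ABBF]{ABBF} L. Ambrosio, J. Bourgain, H. Brezis, A. Figalli, {\em BMO-type norms related to the perimeter of sets}, Comm. Pure Appl. Math. 69 (2016).

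\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BW]{BW} C. Bilz, J. Weigt, {\em The one-dimensional centred maximal function diminishes the variation of indicator functions}, arXiv:2107.12404.

\bibitem[CS]{CS} E. Carneiro, B. F. Svaiter, {\em On the variation of maximal operators of convolution type}, J. Funct. Anal. 265 (2013).

\bibitem[CW]{CW} E. Carneiro, J. Weigt, {\em On the variation and asymptotics of maximal functions}, arXiv:2610.18544.

\bibitem[CKN]{CKN} J. Cheeger, B. Kleiner, A. Naor, {\em Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. 207 (2011).

\bibitem[FS]{FS} C. Fefferman, E. M. Stein, {\em $H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem[HO]{HO} P. Haj\l asz, J. Onninen, {\em On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

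\bibitem[Ki]{Ki} J. Kinnunen, {\em The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

\bibitem[Ku]{Ku} O. Kurka, {\em On the variation of the Hardy-Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. 40 (2015).

\bibitem[LN]{LN} A. K. Lerner, F. Nazarov, {\em Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).

\bibitem[Lo]{Lo} Z. Long, {\em Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760.

\bibitem[OA]{OA} OpenAI, {\em An endpoint gradient bound for the centered disk maximal operator}, preprint, 2026, github.com/openai/math.

\bibitem[PPSS]{PPSS} C. P\'erez, T. Picon, O. Saari, M. Sousa, {\em Regularity of maximal functions on Hardy-Sobolev spaces}, Bull. Lond. Math. Soc. 50 (2018).

\bibitem[Ra]{Ra} J. P. G. Ramos, {\em Sharp total variation results for maximal functions}, arXiv:1703.00362.

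\bibitem[St]{St} J.-O. Str\"omberg, {\em Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. 28 (1979).

\bibitem[Ta]{Ta} H. Tanaka, {\em A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function}, Bull. Austral. Math. Soc. 65 (2002).

\bibitem[We1]{We1} J. Weigt, {\em Variation of the uncentered maximal characteristic function}, arXiv:2004.10485.

\bibitem[We2]{We2} J. Weigt, {\em Variation of the dyadic maximal function}, arXiv:2006.01853.

\bibitem[We3]{We3} J. Weigt, {\em The variation of the uncentered maximal operator with respect to cubes}, arXiv:2109.10747.

\end{thebibliography}

\end{document}
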